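\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Exact realization of invariant measures]{Exact realization of invariant measures in dynamical systems with the shadowing property}
\author{Claude}
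\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Jewett--Krieger type inside an arbitrary system with the shadowing property. Every invertible ergodic system which has smaller entropy and has all roots of unity as eigenvalues is realized on a strictly ergodic Toeplitz subsystem. The condition on eigenvalues cannot be weakened, even for mixing homeomorphisms. In the transitive case it follows that, for every $c$ below the topological entropy, measures of strictly ergodic Toeplitz subsystems of entropy exactly $c$ are dense among the measures of entropy at least $c$. We also show that the approximate product property alone makes ergodic measures of entropy $c$ dense and generic among the measures of entropy at least $c$. This removes the expansiveness hypothesis from a theorem of Sun and answers a question of Li and Oprocha. No semi-continuity of the entropy function is assumed.
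\end{abstract}
\maketitle

\section{Introduction}

Systems in which pieces of orbits can be glued together tend to have many ergodic measures. Sigmund \cite{Sig} proved that the periodic specification property makes them dense among the invariant measures. Pfister and Sullivan \cite{PS} obtained density, with an arbitrarily small loss of entropy, under the much weaker approximate product property.

For transitive systems with the shadowing property, Li and Oprocha \cite{LO} gained control of the supports as well. Their Theorem~B says that if $0\le c\le h_\mu(T)$, then $\mu$ is a limit of ergodic measures which live on almost 1-1 extensions of odometers and whose entropies tend to $c$. To reach the value $c$ exactly they assumed that the entropy function is upper semi-continuous. Under this assumption they showed, for $c<\htop(T)$, that ergodic measures of entropy $c$ are generic in
\[
M^c_T(X)=\{\mu\in M_T(X)\colon h_\mu(T)\ge c\}.
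\]
The category argument gives no information about the supports of these measures.

Later work went in three directions. First, strictly ergodic subsystems of any prescribed entropy $c<\htop(T)$ were found in \emph{expansive} systems with shadowing by Arbieto, Oprocha and Rego \cite{AOR} and by Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ}. The latter paper also proves density of the corresponding measures, and allows one to prescribe the integral of a potential, a constraint which we do not consider for strictly ergodic subsystems. Second, Sun \cite{Sun} proved genericity in $M^c_T(X)$ for \emph{asymptotically entropy expansive} systems with the approximate product property. This hypothesis is kept in the recent versions for amenable groups \cite{LCZ,ZR}. Third, Burguet \cite{Bur} and Chandgotia and Meyerovitch \cite{CM} showed that a homeomorphism with specification carries a copy of every aperiodic ergodic system of smaller entropy. Among systems with shadowing this covers the mixing ones, and outside the symbolic setting it does not provide minimal supports.

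We show that shadowing alone allows one to prescribe, on a minimal set, not just the entropy but all the invariant measures up to isomorphism. Let $G=\varprojlim\Z/k!\Z$ be the universal odometer. By a \emph{$G$-subshift} we mean a nonempty closed set $Y\subset A^\Z\times G$, with $A$ finite, which is mapped onto itself by $S(y,g)=(\sigma y,g+1)$. For instance, the product of any subshift with $G$ is a $G$-subshift. We call a subsystem $Z\subset X$ \emph{Toeplitz} if its natural extension $\hat Z$ is topologically conjugate to a Toeplitz subshift. Such a $Z$ is a minimal almost 1-1 extension of an odometer. When $T$ is a homeomorphism, $\hat Z$ is simply $Z$. A \emph{Borel$^*$ isomorphism} is a measure-theoretic isomorphism for all invariant measures at once, which induces a homeomorphism between the spaces of these measures (see Section~\ref{sec:2}). Our first main result reads as follows.

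\begin{thma}
Let $(X,T)$ have the shadowing property, and let $\mu\in M_T(X)$ be supported in one chain-recurrent class (this is automatic if $T$ is transitive or $\mu$ is ergodic). Let $U$ be a neighborhood of $\mu$ and let $Y$ be a $G$-subshift with $\htop(Y)<h_\mu(T)$. Then there is a Toeplitz subsystem $Z\subset X$ such that $M_T(Z)\subset U$ and $\hat Z$ is Borel$^*$ isomorphic to $Y$.
\end{thma}

One might hope to dispense with the odometer, at least for mixing systems. This is impossible, and we can say exactly which ergodic systems always appear on minimal sets. A measure $\nu\in M_T(X)$ \emph{realizes} a measure-preserving system if the natural extension of $(X,\nu,T)$ is isomorphic to that system.

\begin{thmb}
Let $\mathbf Y$ be an invertible ergodic system on a standard probability space, with entropy $c<\infty$. The following conditions are equivalent.
\begin{enumerate}
\item Every root of unity is an eigenvalue of $\mathbf Y$.
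\item In every transitive system $(X,T)$ with the shadowing property and $\htop(T)>c$, the measures which realize $\mathbf Y$ and are supported on strictly ergodic Toeplitz subsystems are dense in $M^c_T(X)$.
\item Every mixing homeomorphism with the shadowing property and entropy greater than $c$ has a measure with minimal support which realizes $\mathbf Y$.
\end{enumerate}
If they hold, then $\mathbf Y$ is realized on a strictly ergodic Toeplitz subsystem of every system, transitive or not, with the shadowing property and entropy greater than $c$.
\end{thmb}

Keeping track of entropy only, we get an exact form of \cite[Theorem~B]{LO}.

\begin{corc}
Let $(X,T)$ have the shadowing property and let $0\le c<\htop(T)$. Then $X$ contains a strictly ergodic Toeplitz subsystem of entropy exactly $c$. If $T$ is transitive, the invariant measures of such subsystems are dense in $M^c_T(X)$.
\end{corc}

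The value $c=\htop(T)$ cannot be included, whether it is finite or infinite. Nor can shadowing be replaced by specification: we construct a homeomorphism with the specification property in which every subsystem has infinite entropy and more than one invariant measure. However, if nothing is asked of the supports, then much less than shadowing is needed.

\begin{thmd}
Let $(X,T)$ have the approximate product property. For every $0\le c<\htop(T)$, the set of ergodic measures of entropy $c$ contains a dense $G_\delta$ subset of $M^c_T(X)$. Moreover, for every $\mu\in M_T(X)$ there are ergodic measures $\nu_n\to\mu$ with $h_{\nu_n}(T)\to h_\mu(T)$.
\end{thmd}

Transitive systems with shadowing have the approximate product property. Thus Theorem~D removes upper semi-continuity from \cite[Corollary~C]{LO} and asymptotic entropy expansiveness from Sun's genericity theorem. Its last assertion answers \cite[Question~4.5]{LO} affirmatively.

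Section~\ref{sec:2} fixes notation and collects the known results that we use. Theorem~A and its consequences are proved in Section~\ref{sec:3}, and Theorem~D in Section~\ref{sec:4}. Section~\ref{sec:5} contains the examples, one of which gives the necessity part of Theorem~B.

\section{Preliminaries}\label{sec:2}

\subsection{Topological and symbolic dynamics}
A \emph{system} $(X,T)$ consists of a compact metric space $(X,d)$, of diameter at most $1$, and a continuous map $T\colon X\to X$. A \emph{subsystem} is a nonempty closed set $Z$ with $T(Z)\subset Z$. We write $M(Z)$ for the Borel probability measures on $Z$ and $M_T(Z)$ for the invariant ones. A subsystem is \emph{strictly ergodic} if it is minimal and has only one invariant measure. The \emph{natural extension} of $Z$ is the shift on
\[
\hat Z=\{(x_i)_{i\in\Z}\in Z^\Z\colon Tx_i=x_{i+1}\text{ for all }i\}.
\]
The map $(x_i)\mapsto x_0$ induces an entropy-preserving affine homeomorphism between the invariant measures of $\hat Z$ and those of $Z$.

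Two invertible systems are \emph{Borel$^*$ isomorphic} if there is an equivariant Borel isomorphism between invariant Borel subsets, each of full measure for every invariant measure, such that the induced bijection between the spaces of invariant measures is a homeomorphism.

Subshifts are two-sided and have finite alphabets. Places in a word are numbered from $0$. A point $x$ is \emph{regularly recurrent} if each of its neighborhoods contains $\{T^{jn}x\colon j\ge0\}$ for some $n\ge1$. A \emph{Toeplitz subshift} is a minimal subshift with such a point. A minimal system with a regularly recurrent point is an almost 1-1 extension of an odometer \cite[Theorem~5.1]{Dow}. Both properties pass to factors, so this applies to Toeplitz subsystems.

The group $G$ is the product of the groups of $p$-adic integers over all primes $p$, so it is torsion-free. The residue $g\bmod n\in\{0,\dots,n-1\}$ is defined for all $g\in G$ and $n\ge1$. The Haar measure $m_G$ is the only measure invariant under $g\mapsto g+1$, and the eigenvalues of this rotation are all the roots of unity.

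\begin{thm}[Downarowicz and Lacroix {\cite[Theorem~8]{DL}}]\label{thm:DL}
If an invertible ergodic system of finite entropy has all the eigenvalues of an infinite odometer, then it is isomorphic to a strictly ergodic Toeplitz subshift which has this odometer as a topological factor.
\end{thm}

\subsection{Tracing properties}
A finite or infinite sequence $x_0,x_1,\dots$ with $d(Tx_i,x_{i+1})<\delta$ for all $i$ is called a \emph{$\delta$-chain} or a \emph{$\delta$-pseudo-orbit}, respectively. It is \emph{$\eps$-traced} by $x$ if $d(T^ix,x_i)<\eps$ for all $i$. The \emph{shadowing property} means that for each $\eps>0$ there is $\delta>0$ such that all $\delta$-pseudo-orbits are $\eps$-traced.

A set $K$ lies in \emph{one chain-recurrent class} if for all $x,y\in K$ and $\delta>0$ some $\delta$-chain with at least one step leads from $x$ to $y$. A $\delta$-chain remains one when its endpoints are moved slightly. So for compact $K$ and fixed $\delta$, the number of steps can be bounded independently of $x$ and $y$.

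The \emph{specification property} means that for each $\eps>0$ there is $M$ such that any finitely many orbit segments, given on time intervals at least $M$ apart, are $\eps$-traced by a single orbit. The \emph{approximate product property} \cite{PS} means that for each $\theta>0$ the following holds for all sufficiently large $n$. Given any points $x_0,x_1,\ldots\in X$, there are $x\in X$ and integers $0=t_0<t_1<\cdots$ such that, for all $i\ge0$,
\begin{equation}\label{eq:app}
n\le t_{i+1}-t_i\le(1+\theta)n,\qquad
\bigl|\{0\le j<n\colon d(T^{t_i+j}x,T^jx_i)>\theta\}\bigr|\le\theta n.
\end{equation}
A transitive system with shadowing has this property, since orbit segments can be joined by chains of bounded length.

\begin{thm}[Pfister and Sullivan {\cite[Theorem~2.1]{PS}}]\label{thm:PS}
Let $(X,T)$ have the approximate product property, let $\mu\in M_T(X)$ and let $b<h_\mu(T)$. Then every neighborhood of $\mu$ contains an ergodic measure of entropy greater than $b$.
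\end{thm}

\subsection{Measures and entropy}
We metrize the weak$^*$ topology by
\[
D(\mu,\nu)=\sup\Bigl\{\int f\,d\mu-\int f\,d\nu\colon f\text{ is $1$-Lipschitz}\Bigr\}.
\]
This metric is jointly convex and bounded by $1$. For $\gamma=(x_i)$ and $\gamma'=(x_i')$ in $X^n$, put $\E(\gamma)=\frac1n\sum_i\delta_{x_i}$ and $d_\infty(\gamma,\gamma')=\max_id(x_i,x_i')$. Deleting a proportion $t<1$ of the terms of $\gamma$ moves $\E(\gamma)$ by at most $t$. We also put
\[
\E_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{T^ix},\qquad
\bar d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy),
\]
so that $D(\E_n(x),\E_n(y))\le\bar d_n(x,y)$. For $\rho,\alpha>0$, a set is \emph{$(n,\rho,\alpha)$-separated} if any two of its points satisfy $d(T^ix,T^iy)>\rho$ for at least $\alpha n$ indices $0\le i<n$. A set whose pairwise $\bar d_n$-distances are at least $2\rho$ is $(n,\rho,\rho)$-separated.

\begin{rem}\label{rem:strict}
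If $c<\htop(T)$, then measures of entropy greater than $c$ are dense in $M^c_T(X)$. Indeed, there is $\mu'$ with $h_{\mu'}(T)>c$. Since entropy is affine, any $\mu\in M^c_T(X)$ can be approximated by the measures $(1-t)\mu+t\mu'$.
\end{rem}

The next lemma is a known form of Katok's entropy formula (see \cite{Kat} and \cite[Proposition~2.1]{PS}). We include a proof of the version that we need.

\begin{lem}\label{lem:katok}
Let $\nu$ be ergodic and let $b<h_\nu(T)$ be a real number. There is $\rho>0$ such that, for all large $n$, every Borel set $B$ with $\nu(B)\ge1/2$ contains more than $e^{nb}$ points whose pairwise $\bar d_n$-distances are at least $2\rho$.
\end{lem}

\begin{proof}
Take a finite Borel partition $\mathcal P$ and $\beta>0$ with $h_\nu(T,\mathcal P)>b+3\beta$. Fix $t>0$ so small that, for all $n$, a Hamming ball of radius $3tn$ in the set of $\mathcal P$-names of length $n$ has at most $e^{n\beta}$ elements. Choose a compact subset of each cell of $\mathcal P$ so that the union $C$ of these subsets has measure greater than $1-t$. Let $\kappa>0$ be a lower bound for the distances between them, and put $\rho=t\kappa/2$.

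Let $H_n$ be the set of points whose cell in $\bigvee_{i=0}^{n-1}T^{-i}\mathcal P$ has measure at most $e^{-n(b+2\beta)}$, and which lie outside $C$ at no more than $tn$ of the times $0,\dots,n-1$. By the Shannon--McMillan--Breiman and Birkhoff theorems, $\nu(H_n)\ge3/4$ for large $n$. If $x,y\in H_n$ and $\bar d_n(x,y)<2\rho$, then the names of $x$ and $y$ differ in at most $3tn$ places. Hence the open $\bar d_n$-ball of radius $2\rho$ about $x\in H_n$ meets $H_n$ in a set of measure at most $e^{-n(b+\beta)}$. A maximal subset of $B\cap H_n$ with pairwise distances at least $2\rho$ therefore has at least $\frac14e^{n(b+\beta)}$ points.
\end{proof}

In the opposite direction we use Misiurewicz's estimate from the proof of the variational principle; see the proof of \cite[Theorem~8.6]{Wal}.

\begin{lem}\label{lem:mis}
Let $\rho>0$ and $n_j\to\infty$. Let $E_j$ be nonempty finite sets such that $\max_{0\le i<n_j}d(T^ix,T^iy)>\rho$ for distinct $x,y\in E_j$. If $\frac1{|E_j|}\sum_{x\in E_j}\E_{n_j}(x)\to\nu$, then $h_\nu(T)\ge\limsup_j\frac1{n_j}\log|E_j|$.
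\end{lem}

\section{Realization of invariant measures on Toeplitz subsystems}\label{sec:3}

In this section we prove Theorem~A. Here is the plan. We represent long words of $Y$ by well separated chains in $X$ which can be concatenated freely. Then, as in \cite[Section~4]{LO}, we use shadowing repeatedly to pass to longer chains with smaller jumps. In \cite{LO} each step keeps only a large subfamily of the concatenations. Lemma~\ref{lem:refine} keeps \emph{every} concatenation, at the price of a prefix and a suffix of fixed length. We let these overwrite a few letters, and we record the lost letters in spare bits. The idea of storing overwritten symbols elsewhere comes from Furstenberg and Weiss \cite{FW}; see also \cite{DL}. In the limit we get a Toeplitz subshift which is Borel$^*$ isomorphic to $Y$ and maps continuously into $X$. The fact that $G$ is torsion-free will make this map injective on the level of full orbits.

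A \emph{$\delta$-code of length $n$} over a finite alphabet $\A$ is a map $\gamma\colon\A\to X^n$ such that the concatenation $\gamma(a)\gamma(a')$ is a $\delta$-chain for all $a,a'\in\A$. We extend $\gamma$ to finite and infinite words by concatenation.

\begin{lem}\label{lem:first}
Let $\mu\in M_T(X)$ be supported in one chain-recurrent class, let $0\le b<h_\mu(T)$ and let $\eta>0$. There is $\rho>0$ with the following property. For every $\delta>0$ there are $\delta$-codes $\gamma\colon\A\to X^n$ of arbitrarily large length $n$ such that $|\A|\ge e^{nb}$ and
\begin{equation}\label{eq:first}
D(\E(\gamma(a)),\mu)<\eta\ \text{ for all }a,\qquad
d_\infty(\gamma(a),\gamma(a'))\ge2\rho\ \text{ for all }a\ne a'.
\end{equation}
\end{lem}

\begin{proof}
By the ergodic decomposition of $\mu$ and of its entropy (see \cite[Lemma~2.5]{LO}), there are ergodic measures $\mu_1,\dots,\mu_K$ on $\supp\mu$ and real numbers $b_i<h_{\mu_i}(T)$ such that
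\[
D\Bigl(\frac1K\sum_i\mu_i,\mu\Bigr)<\frac\eta3,\qquad\frac1K\sum_ib_i>b.
\]
Let $\rho$ be the least of the constants given by Lemma~\ref{lem:katok} for the pairs $(\mu_i,b_i)$. For large $m$, that lemma and Birkhoff's theorem provide sets $E_i\subset\supp\mu$ with $|E_i|>e^{mb_i}$ and pairwise $\bar d_m$-distances at least $2\rho$, such that $D(\E_m(x),\mu_i)<\eta/3$ for $x\in E_i$.

Given $\delta$, choose $M$ so that any two points of $\supp\mu$ are joined by a $\delta$-chain with between $1$ and $M$ steps. Fix $p\in\supp\mu$. To $x\in E_i$ assign a $\delta$-chain which goes from $p$ to $x$ in at most $M$ steps, follows the orbit to $T^mx$, and returns to $p$ in at most $M$ steps. Delete its last term $p$. After replacing $E_i$ by a subset with at least $|E_i|/M^2$ elements, we may assume that the lengths of the two connecting parts do not depend on $x\in E_i$.

Put $\A=E_1\times\dots\times E_K$, and let $\gamma(x_1,\dots,x_K)$ be the concatenation of the chains assigned to $x_1,\dots,x_K$. This is a $\delta$-code of some length $n\in[Km,K(m+2M)]$, and distinct letters have images at distance at least $2\rho$. Moreover,
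\[
|\A|\ge M^{-2K}e^{m\sum_ib_i},\qquad D(\E(\gamma(a)),\mu)<\frac{2\eta}3+\frac{2M}m.
\]
It remains to take $m$ large.
\end{proof}

The next lemma is the only place where shadowing is used. It is essential that $M$ does not depend on $\ell$.

\begin{lem}\label{lem:refine}
Assume that every $\delta$-pseudo-orbit is $\eps$-traced. Let $\gamma\colon\A\to X^n$ be a $\delta$-code and let $\delta'>0$. Then there is $M\ge1$ such that for every positive multiple $\ell$ of $M$ there is a $\delta'$-code $\gamma'\colon\A^\ell\to X^{(\ell+2M)n}$ with the following property. For each $v\in\A^\ell$ there are words $v^-,v^+\in\A^M$ with
\[
d_\infty\bigl(\gamma'(v),\gamma(v^-vv^+)\bigr)\le\eps.
\]
\end{lem}

\begin{proof}
Choose an infinite word $\omega=\omega_0\omega_1\cdots$ over $\A$ such that, for every $q\ge1$, every finite word occurs in $\omega$ at infinitely many places divisible by $q$. Let $x$ be a point which $\eps$-traces $\gamma(\omega)$. Partition $X$ into finitely many cells of diameter less than $\delta'$, and let $Q_j$ be the cell containing $T^{jn}x$. We regard $e_j=(Q_j,\omega_j,Q_{j+1})$ as an edge from $Q_j$ to $Q_{j+1}$ with label $\omega_j$.

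Let $\Gamma$ be the finite graph formed by the edges which equal $e_j$ for infinitely many $j$. For some $j_0$, the sequence $(e_j)_{j\ge j_0}$ is a path in $\Gamma$ which uses each edge infinitely often. Hence $\Gamma$ is strongly connected. Let $q$ be its period. The vertices $Q_j$ with $j\ge j_0$ and $q\mid j$ all belong to one cyclic class $C$. There is a positive multiple $M$ of $q$ such that any two vertices of $C$ are joined by a path of length exactly $M$ (see \cite[\S4.5]{LM}).

Fix $Q\in C$, and let $v\in\A^\ell$ with $M\mid\ell$. The word $v$ occurs in $\omega$ at some place $j\ge j_0$ divisible by $q$. So it labels a path from $Q_j\in C$ to $Q_{j+\ell}\in C$. Adding a path of length $M$ at each end, we obtain a closed path at $Q$, with a label of the form $v^-vv^+$.

For each edge $e$ of $\Gamma$ fix $j$ with $e=e_j$, and put $s(e)=(T^{jn}x,\dots,T^{jn+n-1}x)$. This segment is $\eps$-close to $\gamma(\omega_j)$. It begins in the initial cell of $e$, and $T$ maps its last point into the terminal cell of $e$. Define $\gamma'(v)$ as the concatenation of the segments $s(e)$ along the closed path chosen for $v$. All these paths begin and end at $Q$, so $\gamma'$ is a $\delta'$-code.
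\end{proof}

Now fix a $G$-subshift $Y\subset A^\Z\times G$. An \emph{$n$-block} of $g\in G$ is an interval $[i,i+n)\subset\Z$ with $g+i\equiv0\pmod n$. The $n$-blocks of $g$ tile $\Z$, and $0$ has place $g\bmod n$ in its block. Put
\[
L_n=\{y|_I\colon(y,g)\in Y,\ I\text{ is an $n$-block of }g\}\subset A^n.
\]
Every word in $L_{rn}$ is a concatenation of $r$ words from $L_n$. We will use the alphabets $\A_k=L_{n_k}\times\{0,1\}$ for suitable lengths $n_k$. The second coordinate of a letter is called its \emph{bit}.

\begin{lem}\label{lem:tower}
Assume that, for each $k\ge1$, every $\delta_k$-pseudo-orbit is $\eps_k$-traced. Let $\gamma_1\colon\A_1\to X^{n_1}$ be a $\delta_1$-code. Then for $k\ge1$ there are lengths $n_{k+1}=r_kn_k$ with $k!\mid r_k$, $\delta_{k+1}$-codes $\gamma_{k+1}\colon\A_{k+1}\to X^{n_{k+1}}$ and maps $\tau_k\colon\A_{k+1}\to\A_k^{r_k}$ with the following properties.
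\begin{enumerate}[(i)]
\item\label{t1} $d_\infty(\gamma_{k+1}(a),\gamma_k(\tau_k(a)))\le\eps_k$ for all $a\in\A_{k+1}$.
\item\label{t2} There is a set $R_k\subset\{1,\dots,r_k-2\}$ with $|R_k|\ge(1-2^{-k})r_k$ such that, whenever $a=(v_0\cdots v_{r_k-1},\beta)\in\A_{k+1}$ with $v_j\in L_{n_k}$, we have $\tau_k(a)_j=(v_j,0)$ for all $j\in R_k$.
\item\label{t3} There is a word $u_k$, containing all two-letter words over $\A_k$, which occurs in every $\tau_k(a)$ at one and the same place $M_k\in\{1,\dots,r_k-2\}$.
\item\label{t4} The map $\tau_k$ is injective, and a two-sided sequence over $\A_k$ can be cut into words of the form $\tau_k(a)$ in at most one way.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\gamma_k$ has been constructed. Let $M=M_k$ be given by Lemma~\ref{lem:refine} for $\gamma_k$ and $\delta'=\delta_{k+1}$. Choose a word $u=u_k$ containing all two-letter words over $\A_k$, an integer $q\ge1$ and an injection
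\[
\iota\colon\{0,1\}\times(L_{n_k})^{2M+|u|}\to\{0,1\}^q.
\]
Only now choose $r=r_k$, a multiple of $k!M$ so large that
\[
s:=r-2M-|u|-q-2\ge(1-2^{-k})r.
\]
Let $\gamma'$ be the code from Lemma~\ref{lem:refine} for $\ell=r-2M$. The interval $J=[M+|u|,r-M)$ has $q+s+2$ elements, and its complement in $[0,r)$ has $2M+|u|$ elements.

Given $a=(v_0\cdots v_{r-1},\beta)\in\A_{k+1}$, put $\xi=\iota(\beta,(v_j)_{j\notin J})$ and define bits $\beta_j$ by
\begin{equation}\label{eq:bits}
(\beta_j)_{j\in J}=\xi\,1\,0^s\,1.
\end{equation}
Let $\bar a\in\A_k^{r-2M}$ be the word $u$ followed by the letters $(v_j,\beta_j)$, $j\in J$. Set
\[
\tau_k(a)=\bar a^-\,\bar a\,\bar a^+,\qquad\gamma_{k+1}(a)=\gamma'(\bar a).
\]
Then \eqref{t1} and \eqref{t3} hold. So does \eqref{t2}, with $R_k$ the set of places occupied by $0^s$ in \eqref{eq:bits}.

From $\tau_k(a)$ we can read the words $v_j$ for $j\in J$, and also $\xi$, which determines $\beta$ and the remaining $v_j$. Thus $\tau_k$ is injective. In a concatenation of words $\tau_k(a)$, consecutive copies of $10^s1$ coming from \eqref{eq:bits} are separated by $r-s-2<s$ letters. Hence $10^s1$ occurs nowhere else in the sequence of bits, and its occurrences determine the cuts.
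\end{proof}

Given these data, let $W$ be the set of all $w=(g,a_1,a_2,\dots)\in G\times\prod_k\A_k^\Z$ such that, for each $k$:
\begin{itemize}
\item $a_k$ is constant on every $n_k$-block of $g$ (its value is the \emph{label} of the block);
\item if an $n_{k+1}$-block has label $a$, then the labels of the $n_k$-blocks in it spell $\tau_k(a)$.
\end{itemize}
The set $W$ is compact. It is nonempty, because finitely many of these conditions can be met by choosing the labels at a high level arbitrarily. The map $S(g,(a_k))=(g+1,(\sigma a_k))$ is a homeomorphism of $W$, and $\pi(w)=g$ is a factor map onto $G$. We write $I_k(g)$ for the $n_k$-block of $g$ which contains $0$.

\begin{lem}\label{lem:toeplitz}
A point of $W$ is determined by $a_1$ and $g\bmod n_1$. The system $(W,S)$ is conjugate to a Toeplitz subshift.
\end{lem}

\begin{proof}
By \eqref{t4}, the pair $(a_k,g\bmod n_k)$ determines $(a_{k+1},g\bmod n_{k+1})$. Since $k!\mid n_{k+1}$, the residues $g\bmod n_k$ determine $g$. This proves the first assertion. It follows that $w\mapsto(a_1(i),(g+i)\bmod n_1)_{i\in\Z}$ is a conjugacy onto a subshift.

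Every nonempty open subset of $W$ contains a nonempty set defined by fixing, for some large $k$, the residue $g\bmod n_k$ and the labels of two consecutive $n_k$-blocks, one of which is $I_k(g)$. By \eqref{t3}, every forward orbit enters this set. So $W$ is minimal.

Choose $g$ so that, for each $k$, the block $I_k(g)$ has place $M_k$ among the $n_k$-blocks of $I_{k+1}(g)$. Since $1\le M_k\le r_k-2$, the intervals $I_k(g)$ increase to $\Z$. Let $\pi(w)=g$. By \eqref{t3}, all the points $S^{jn_{k+1}}w$ have the same label on $I_k(g)$. Hence they have the same sequences $a_1,\dots,a_k$ on this interval, and also the same residue modulo $n_{k+1}$. So $w$ is regularly recurrent.
\end{proof}

\begin{lem}\label{lem:iso}
The systems $Y$ and $W$ are Borel$^*$ isomorphic.
\end{lem}

\begin{proof}
Let $G_k$ be the set of those $g$ for which the place of $I_j(g)$ in $I_{j+1}(g)$ belongs to $R_j$ for all $j\ge k$. The sets $G_k$ are closed and increasing, and $m_G(G_k)\ge1-2^{1-k}$. Since $R_j$ contains neither $0$ nor $r_j-1$,
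\begin{equation}\label{eq:exhaust}
I_j(g)\supset[-(j-k),j-k]\qquad\text{for }g\in G_k,\ j\ge k.
\end{equation}
Thus for $g\in G'=\bigcup_kG_k$ we have $I_j(g\pm1)=I_j(g)\mp1$ for large $j$, and so $G'$ is invariant. Let $Y'\subset Y$ and $W'\subset W$ be the parts lying over $G'$. Every invariant measure on $Y$ or $W$ projects to $m_G$, so it is carried by $Y'$ or $W'$.

For $g\in G'$, say that $(y,g)\in Y$ and $(g,a_1,a_2,\dots)\in W$ are \emph{matched} if
\begin{equation}\label{eq:match}
a_j(0)=(y|_{I_j(g)},0)
\end{equation}
for all large $j$. This relation is shift invariant. If $g\in G_k$, then by \eqref{t2} a matched pair satisfies \eqref{eq:match} for all $j\ge k$.

Let $g\in G_k$ and $(y,g)\in Y$. Label the blocks $I_j(g)$, $j\ge k$, according to \eqref{eq:match}. These labels are consistent by \eqref{t2}. Every block of every level lies in some $I_j(g)$, so the maps $\tau_i$ determine all the other labels. Hence $(y,g)$ is matched with exactly one point $\psi(y,g)\in W$.

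Conversely, let $w\in W$ lie over $g\in G_k$. By \eqref{t2}, for $j\ge k$ we have $a_j(0)=(v^j,0)$, where $v^j\in L_{n_j}$ is the part of $v^{j+1}$ lying over $I_j(g)$. So there is a unique $y\in A^\Z$ satisfying \eqref{eq:match} for $j\ge k$. By the definition of $L_{n_j}$ and the invariance of $Y$, there are points $(y^j,g^j)\in Y$ with $g^j\equiv g\pmod{n_j}$ and $y^j=y$ on $I_j(g)$. They converge to $(y,g)$, which therefore belongs to $Y$.

We have shown that $\psi\colon Y'\to W'$ is an equivariant bijection. By \eqref{eq:exhaust} it is continuous on the compact set $Y_k$ of points over $G_k$. So $\psi$ and $\psi^{-1}$ are Borel, and $\psi_*\colon M_S(Y)\to M_S(W)$ is a bijection.

Given $f\in C(W)$, extend $f\circ\psi|_{Y_k}$ to a function $f_k\in C(Y)$ with $\|f_k\|_\infty\le\|f\|_\infty$. For every $\lambda\in M_S(Y)$,
\[
\Bigl|\int f\,d\psi_*\lambda-\int f_k\,d\lambda\Bigr|\le2^{2-k}\|f\|_\infty.
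\]
Hence $\lambda\mapsto\int f\,d\psi_*\lambda$ is a uniform limit of continuous functions. So $\psi_*$ is continuous, and by compactness it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $\eta>0$ so that $U$ contains every invariant measure at distance less than $2\eta$ from $\mu$. Fix $b$ with $\htop(Y)<b<h_\mu(T)$, and let $\rho$ be given by Lemma~\ref{lem:first}. Take $\eps_k>0$ with $\eps:=\sum_k\eps_k<\min\{\rho,\eta\}$, and take $\delta_k\in(0,\eps_k)$ such that $\delta_k$-pseudo-orbits are $\eps_k$-traced.

The words of $L_n$ occur in the projection of $Y$ to $A^\Z$, so $2|L_n|\le e^{nb}$ for large $n$. Restricting a code from Lemma~\ref{lem:first} and renaming its letters, we get a $\delta_1$-code $\gamma_1\colon L_{n_1}\times\{0,1\}\to X^{n_1}$ which satisfies \eqref{eq:first}. Apply Lemma~\ref{lem:tower}, and let $W$ be the resulting system.

For $w=(g,a_1,a_2,\dots)\in W$, let $\phi_k(w)$ be the term of $\gamma_k(a_k(0))$ at place $g\bmod n_k$. The map $\phi_k\colon W\to X$ is continuous. The sequence $(\phi_k(S^iw))_{i\in\Z}$ is obtained by writing $\gamma_k(a)$ on each $n_k$-block with label $a$. Therefore
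\[
d(T\phi_k(w),\phi_k(Sw))<\delta_k,\qquad d(\phi_{k+1}(w),\phi_k(w))\le\eps_k,
\]
where the second inequality is \eqref{t1}. So $\phi_k$ converges uniformly to a continuous map $\phi$ with $T\phi=\phi S$ and $d(\phi(w),\phi_1(w))\le\eps$ for all $w$.

Put $Z=\phi(W)$, and define $\hat\phi\colon W\to\hat Z$ by $\hat\phi(w)=(\phi(S^iw))_{i\in\Z}$. This map is continuous and equivariant. Given $(x_i)\in\hat Z$ and $N$, choose $w$ with $\phi(S^{-N}w)=x_{-N}$. Then $\hat\phi(w)$ agrees with $(x_i)$ for $i\ge-N$. By compactness, $\hat\phi$ is onto.

To prove that $\hat\phi$ is injective, we first note that
\begin{equation}\label{eq:phase}
\hat\phi(w)=\hat\phi(w')\ \text{ and }\ \pi(w)\equiv\pi(w')\pmod{n_1}\quad\Longrightarrow\quad w=w'.
\end{equation}
Indeed, such points have the same $n_1$-blocks. Their labels $a,a'$ on any of these blocks satisfy $d_\infty(\gamma_1(a),\gamma_1(a'))\le2\eps<2\rho$. So the labels agree by \eqref{eq:first}, and Lemma~\ref{lem:toeplitz} gives $w=w'$.

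Now suppose only that $\hat\phi(w)=\hat\phi(w')$, and put $t=\pi(w')-\pi(w)$. The set
\[
\Delta=\{(v,v')\in W\times W\colon\hat\phi(v)=\hat\phi(v'),\ \pi(v')-\pi(v)=t\}
\]
is nonempty, closed and $S\times S$-invariant. Since $W$ is minimal, the first projection of $\Delta$ is all of $W$. Hence there are points $w_0=w,w_1,\dots,w_{n_1}$ with $(w_i,w_{i+1})\in\Delta$. We have $\hat\phi(w_{n_1})=\hat\phi(w)$ and $\pi(w_{n_1})=\pi(w)+n_1t$. By \eqref{eq:phase}, $w_{n_1}=w$, and so $n_1t=0$. As $G$ is torsion-free, $t=0$. Applying \eqref{eq:phase} again, we get $w=w'$.

Thus $\hat Z$ is conjugate to $W$. By Lemmas~\ref{lem:toeplitz} and~\ref{lem:iso}, $Z$ is Toeplitz and $\hat Z$ is Borel$^*$ isomorphic to $Y$.

Finally, each $\nu\in M_T(Z)$ equals $\phi_*\lambda$ for some $\lambda\in M_S(W)$. By invariance of $\lambda$,
\[
(\phi_1)_*\lambda=\sum_{a\in\A_1}n_1\,\lambda\{w\colon g\bmod n_1=0,\ a_1(0)=a\}\;\E(\gamma_1(a)).
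\]
This is a convex combination, so it lies within $\eta$ of $\mu$ by \eqref{eq:first}. Hence $D(\nu,\mu)\le\eps+\eta<2\eta$, and $\nu\in U$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (1). By Theorem~\ref{thm:DL}, $\mathbf Y$ is isomorphic to a strictly ergodic subshift which factors onto $G$. The graph of the factor map is a uniquely ergodic $G$-subshift $Y$, and $\htop(Y)=c$. Any subsystem $Z$ given by Theorem~A for this $Y$ is strictly ergodic, and its measure realizes $\mathbf Y$. So (2) follows from Theorem~A and Remark~\ref{rem:strict}. The last assertion of the theorem follows by applying Theorem~A to an ergodic measure of entropy greater than $c$.

Clearly (2) implies (3). Example~\ref{ex:odometer} is a mixing homeomorphism with shadowing and infinite entropy, in which every measure with minimal support has all roots of unity as eigenvalues. Hence (3) implies (1).
\end{proof}

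\begin{proof}[Proof of Corollary C]
Apply Theorem~B to the product of $(G,m_G)$ with a Bernoulli shift of entropy $c$, or to $(G,m_G)$ itself if $c=0$.
\end{proof}

\section{Exact entropy under the approximate product property}\label{sec:4}

In this section we prove Theorem~D. The category arguments of \cite{LO,Sun} take place in $M^c_T(X)$. They use that this set is compact, and that entropy can be bounded from above at all scales at once. Neither fact is available here. We work instead in a smaller compact set, on which entropy at least $c$ is visible at one fixed scale $\rho$. Inside it we bound the entropy from above at one scale at a time, and Baire's theorem combines these bounds.

It costs nothing to let the target value depend on the measure. Throughout this section $(X,T)$ has the approximate product property and $c\colon M_T(X)\to[0,\infty)$ is a continuous function.

For $\rho>0$, let $\G_\rho$ be the set of those $\nu\in M_T(X)$ for which there are $\rho'>\rho$, $\alpha>0$ and $b>c(\nu)$ with the following property. For every $\theta>0$ there are arbitrarily large $n$ and $(n,\rho',\alpha)$-separated sets $E$ such that
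\begin{equation}\label{eq:G}
|E|\ge e^{nb},\qquad D(\E_n(x),\nu)<\theta\ \text{ for all }x\in E.
\end{equation}
For $k\ge2$, let $\V_k$ be the set of those $\nu\in M_T(X)$ for which there are $N\ge k$ and a finite set $C\subset X$ such that
\begin{equation}\label{eq:V}
\begin{gathered}
|C|<e^{N(c(\nu)+1/k)},\qquad D(\E_N(z),\nu)<1/k\ \text{ for all }z\in C,\\
\nu\{x\colon\bar d_N(x,C)<1/k\}>1-1/k.
\end{gathered}
\end{equation}
The measure of an open set is a lower semi-continuous function of $\nu$, so $\V_k$ is open in $M_T(X)$. Put $\V=\bigcap_{k\ge2}\V_k$.

\begin{lem}\label{lem:bounds}
If $\nu\in\overline{\G_\rho}$, then $h_\nu(T)\ge c(\nu)$. If $\nu\in\V$, then $\nu$ is ergodic and $h_\nu(T)\le c(\nu)$.
\end{lem}

\begin{proof}
Let $\nu_j\in\G_\rho$ converge to $\nu$. Choose sets $E_j$ as in \eqref{eq:G} for $\nu_j$, with $\theta=1/j$ and $n=n_j\ge j$. Lemma~\ref{lem:mis} gives $h_\nu(T)\ge\lim_jc(\nu_j)=c(\nu)$.

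Let $\nu\in\V$, take $N_k$ and $C_k$ as in \eqref{eq:V}, and put $B_k=\{x\colon\bar d_{N_k}(x,C_k)<1/k\}$. On $B_k$ we have $D(\E_{N_k}(x),\nu)<2/k$. So $\E_{N_k}(x)\to\nu$ in $\nu$-probability. The sequence $\E_N(x)$ converges almost everywhere, so its limit is $\nu$ almost everywhere. Hence $\nu$ is ergodic.

Suppose that $c(\nu)<b<h_\nu(T)$, and let $\rho_0$ be given by Lemma~\ref{lem:katok}. For large $k$, the set $B_k$ contains more than $e^{N_kb}>|C_k|$ points with pairwise $\bar d_{N_k}$-distances at least $2\rho_0>2/k$. But two of them lie within $1/k$ of the same point of $C_k$, a contradiction.
\end{proof}

The set $\Lambda$ in the next proof is of the kind used in \cite{PS,Sun}. What we add is that it carries a measure which is again in $\G_\rho$, for the same $\rho$.

\begin{lem}\label{lem:dense}
For all $\rho>0$ and $k\ge2$, the set $\G_\rho\cap\V_k$ is dense in $\G_\rho$.
\end{lem}

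\begin{proof}
Let $\nu_0\in\G_\rho$, with constants $\rho',\alpha,b$. Decreasing $b$, we may assume that $c(\nu_0)<b<c(\nu_0)+1/k$. Note that $b>0$. Let $\theta>0$ be so small that $10\theta<1/k$, $\rho'-2\theta>\rho$, $\alpha>2\theta$ and
\begin{equation}\label{eq:theta}
c(\nu)<(1-4\theta)b,\qquad b+\theta<c(\nu)+1/k
\end{equation}
for every $\nu\in M_T(X)$ with $D(\nu,\nu_0)\le5\theta$. It suffices to find $\nu\in\G_\rho\cap\V_k$ with $D(\nu,\nu_0)\le5\theta$.

Take $n\ge2$ and an $(n,\rho',\alpha)$-separated set $E$ satisfying \eqref{eq:G} for $\nu_0$ and $\theta$. Discard points so that $|E|=\lceil e^{nb}\rceil$. We take $n$ so large that the approximate product property applies with $\theta$ and $n$, and that
\begin{equation}\label{eq:n}
2n|E|+1\le e^{n(b+\theta)},\qquad2n\le e^{\theta nb}.
\end{equation}
A \emph{schedule} of a point $x$ is a sequence $(t_i,x_i)_{i\ge0}$ with $x_i\in E$ and $0\le t_0\le(1+\theta)n$ which satisfies \eqref{eq:app}. Let $\Lambda$ be the set of points which have a schedule. The set of possible sequences is compact and condition \eqref{eq:app} is closed, so $\Lambda$ is compact. Subtracting $1$ from all $t_i$, and dropping the first pair if $t_0=0$, shows that $T(\Lambda)\subset\Lambda$.

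\smallskip
\noindent\textbf{Step 1.} \emph{Every $\nu\in M_T(\Lambda)$ lies in $\V_k$ and satisfies $D(\nu,\nu_0)\le5\theta$.}

Fix $N\ge\max\{k,3n/\theta\}$. The \emph{initial part} of a schedule is the list of its pairs with $t_i+n\le N$. It has at most $N/n$ entries. The corresponding intervals $[t_i,t_i+n)$ cover all but at most $\theta N+3n\le2\theta N$ elements of $[0,N)$. By \eqref{eq:app} we have $\bar d_n(T^{t_i}x,x_i)\le2\theta$. Together with \eqref{eq:G} this gives
\begin{equation}\label{eq:emp}
D(\E_N(x),\nu_0)\le2\theta+2\theta+\theta=5\theta\qquad\text{for }x\in\Lambda.
\end{equation}
It also shows that $\bar d_N(x,x')\le6\theta$ if $x$ and $x'$ have schedules with the same initial part.

Given the previous entries, each entry of a schedule can be chosen in at most $2n|E|$ ways. By \eqref{eq:n}, there are at most $(2n|E|+1)^{N/n}\le e^{N(b+\theta)}$ initial parts. Form $C\subset\Lambda$ by choosing one point for each initial part which occurs. Then $\bar d_N(x,C)\le6\theta<1/k$ for all $x\in\Lambda$.

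If $\nu\in M_T(\Lambda)$, then $\nu=\int\E_N(x)\,d\nu(x)$, so \eqref{eq:emp} gives $D(\nu,\nu_0)\le5\theta$. Hence $D(\E_N(z),\nu)\le10\theta<1/k$ for $z\in C$. By \eqref{eq:theta}, all of \eqref{eq:V} holds.

\smallskip
\noindent\textbf{Step 2.} \emph{Some $\nu\in M_T(\Lambda)$ lies in $\G_\rho$.}

For $m\ge1$, let $Q_m\subset E^m$ be a maximal set of words any two of which differ in more than $\theta m$ places. A Hamming ball of radius $\theta m$ has at most $2^m|E|^{\theta m}$ elements, so $|Q_m|\ge2^{-m}|E|^{(1-\theta)m}$. Extend each word of $Q_m$ to an infinite sequence in $E$. The approximate product property gives a point of $\Lambda$ with a schedule which follows this sequence and has $t_0=0$.

There are at most $n^m$ possibilities for $(t_1,\dots,t_m)$. Keep only the words which give the most frequent one, let $F_m$ be the set of their points, and put $N_m=t_m\in[nm,(1+\theta)nm]$. The orbits assigned to two different kept words are more than $\rho'-2\theta$ apart at no fewer than $\theta m(\alpha-2\theta)n$ times before $N_m$. So these points are distinct, and $F_m$ is $(N_m,\rho'-2\theta,\alpha')$-separated with $\alpha'=\theta(\alpha-2\theta)/2$. By \eqref{eq:n},
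\begin{equation}\label{eq:F}
|F_m|\ge(2n)^{-m}e^{(1-\theta)bnm}\ge e^{(1-2\theta)bnm}\ge e^{(1-3\theta)bN_m}.
\end{equation}

Put $b'=(1-4\theta)b$. There is $\nu\in M(\Lambda)$ such that every neighborhood $U$ of $\nu$ satisfies
\[
|\{x\in F_m\colon\E_{N_m}(x)\in U\}|\ge e^{b'N_m}\quad\text{for infinitely many }m.
\]
Otherwise a finite cover of the compact set $M(\Lambda)$ would give $|F_m|=O(e^{b'N_m})$, contrary to \eqref{eq:F}. The measure $\nu$ is a limit of empirical measures whose lengths tend to infinity, so it is invariant. Step~1 and \eqref{eq:theta} give $c(\nu)<b'$. Thus $\nu\in\G_\rho$, with constants $\rho'-2\theta$, $\alpha'$ and $b'$.
\end{proof}

\begin{thm}\label{thm:app}
Every $\mu\in M_T(X)$ with $h_\mu(T)>c(\mu)$ is a limit of ergodic measures $\nu\in\V$ with $h_\nu(T)=c(\nu)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:PS} and the continuity of $c$, we may assume that $\mu$ is ergodic. Fix $b$ with $c(\mu)<b<h_\mu(T)$. Applying Lemma~\ref{lem:katok} to the sets $\{x\colon D(\E_n(x),\mu)<\theta\}$, we see that $\mu\in\G_\rho$ for some $\rho>0$. By Lemma~\ref{lem:dense}, each set $\V_k\cap\overline{\G_\rho}$ is open and dense in the compact space $\overline{\G_\rho}$. By Baire's theorem, $\V\cap\overline{\G_\rho}$ is dense in this space. By Lemma~\ref{lem:bounds}, it consists of ergodic measures with $h_\nu(T)=c(\nu)$.
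\end{proof}

\begin{proof}[Proof of Theorem D]
Let $c\in[0,\htop(T))$ be constant. The set $\V\cap M^c_T(X)$ is a $G_\delta$ subset of $M^c_T(X)$. By Lemma~\ref{lem:bounds} it consists of ergodic measures of entropy $c$. It is dense by Theorem~\ref{thm:app} and Remark~\ref{rem:strict}.

For the last assertion, take $c=h_\mu(T)$ if $h_\mu(T)<\htop(T)$. If $h_\mu(T)=\htop(T)>0$, let $c$ increase to $h_\mu(T)$. If $\htop(T)=0$, use Theorem~\ref{thm:PS}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:app} also gives intermediate pressures. Let $f\in C(X)$, and suppose that $\int f\,d\mu<P<h_\mu(T)+\int f\,d\mu$. Taking $c(\nu)=\max\{0,P-\int f\,d\nu\}$, we find that $\mu$ is a limit of ergodic measures $\nu$ with $h_\nu(T)+\int f\,d\nu=P$.
\end{rem}

\section{Examples of restrictions on minimal subsystems}\label{sec:5}

Our two examples come from one construction. A full shift drives infinitely many layers. Each layer follows a given minimal subshift, and may restart when a certain word appears in the full shift. These words are chosen so that a minimal set can contain only finitely many of them.

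Let $W_k\subset B_k^\Z$, $k\ge1$, be minimal subshifts. Call $i\in\Z$ a \emph{$k$-reset} of $x\in\{0,1\}^\Z$ if $x_{[i-k,i+k)}=0^k1^k$. Let $X$ be the set of all $(x,y^1,y^2,\dots)\in\{0,1\}^\Z\times\prod_kB_k^\Z$ such that, for all $k$ and all $i\le j$,
\begin{equation}\label{eq:reset}
y^k_{[i,j]}\text{ is a word of }W_k\text{ whenever }(i,j]\text{ contains no $k$-reset of }x.
\end{equation}
This set is compact, and the shift $T$ is a homeomorphism of it. Let $X_m$ be the subshift of all $(x,y^1,\dots,y^m)$ which satisfy \eqref{eq:reset} for $k\le m$. The projection $X\to X_m$ is onto, since we may add any $y^k\in W_k$ for $k>m$.

\begin{lem}\label{lem:example}
The system $(X,T)$ is mixing and has the specification property. For every minimal set $Z\subset X$ there is $m$ such that $Z\subset X_m\times\prod_{k>m}W_k$. In particular, $Z$ factors onto $W_k$ for all $k>m$.
\end{lem}

\begin{proof}
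Let $z,z'\in X_m$ have first coordinates $x,x'$. We claim that some point of $X_m$ agrees with $z$ on $(-\infty,0)$ and with $z'$ on $[4m,\infty)$. Let $\tilde x$ equal $x$ on $(-\infty,m)$, the word $0^m1^m$ on $[m,3m)$, and $x'$ on $[3m,\infty)$. Fix $k\le m$. Then $2m$ is a $k$-reset of $\tilde x$. Moreover, $\tilde x$ has the same $k$-resets as $x$ in $(-\infty,0]$, and the same as $x'$ in $[4m,\infty)$.

Consider the $k$-th layer of $z$ on $[i_0,0)$, where $i_0$ is the last negative $k$-reset of $x$, or on $(-\infty,0)$ if there is none. It is a word or a ray of $W_k$, so it can be continued within $W_k$ over $[0,2m)$. In the same way, continue the $k$-th layer of $z'|_{[4m,\infty)}$ to the left over $[2m,4m)$. The resulting layer satisfies \eqref{eq:reset} with respect to $\tilde x$, and the claim follows.

Given $\eps>0$, there is $m$ such that two points of $X$ are $\eps$-close whenever their projections to $X_m$ agree on $[-m,m]$. Applying shifts of the claim repeatedly and lifting to $X$, we obtain specification and mixing.

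The first coordinates of the points of a minimal set $Z$ form a minimal subshift. It cannot contain both constant sequences, so it omits the word $0^m1^m$ for some $m$. Then points of $Z$ have no $k$-resets for $k>m$, and their $k$-th layers belong to $W_k$.
\end{proof}

\begin{exam}\label{ex:odometer}
\emph{There is a mixing homeomorphism with the shadowing property and infinite entropy, each of whose minimal sets has finite entropy and factors onto every finite cycle.}

Let $W_k$ be the orbit of the periodic sequence $(i\bmod k)_{i\in\Z}$. Condition \eqref{eq:reset} now says that $y^k_i\equiv y^k_{i-1}+1\pmod k$ unless $i$ is a $k$-reset. So each $X_m$ is of finite type, and hence has the shadowing property \cite{Wal78}. Given $\eps$, choose $m$ as in the proof above. A sufficiently fine pseudo-orbit in $X$ projects to a pseudo-orbit in $X_m$ which is traced with agreement on $[-m,m]$. Any lift of the tracing point $\eps$-traces the original pseudo-orbit. Thus $X$ has the shadowing property. (This is a special case of a result of Good and Meddaugh \cite{GM} on inverse limits.)

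Over the periodic sequence $x=(0^m1^m)^\infty$, the values of the first $m$ layers can be chosen freely once in every $2m$ steps. Hence $\htop(T)\ge\frac{\log m!}{2m}$ for all $m$, and $\htop(T)=\infty$.

By Lemma~\ref{lem:example}, a minimal set $Z$ has entropy at most $\htop(X_m)<\infty$ for some $m$. It factors onto the cycle of length $k$ for all $k>m$, and therefore onto every cycle. So every invariant measure on $Z$ has all roots of unity as eigenvalues.
\end{exam}

This completes the proof of Theorem~B. It also shows that Corollary~C fails for $c=\htop(T)=\infty$. For $c=\htop(T)<\infty$ it fails already in the full shift on two symbols, whose only measure of maximal entropy has full support.

\begin{exam}\label{ex:spec}
\emph{There is a homeomorphism with the specification property in which every subsystem has infinite entropy and more than one invariant measure.}

Let $W_k$ be a minimal subshift of entropy $\log(k+1)$ which is not uniquely ergodic. One is obtained by applying Theorem~A to $Y=\{0,\dots,k\}^\Z\times G$ inside a larger full shift. Every subsystem of $X$ contains a minimal set, and by Lemma~\ref{lem:example} this set factors onto $W_k$ for all large $k$. So it has infinite entropy and is not uniquely ergodic.
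\end{exam}

Under asymptotic entropy expansiveness, Sun \cite{Sun} obtains measures of entropy $c$ by way of subsystems whose entropy is close to $c$. Example~\ref{ex:spec} shows that in the setting of Theorem~D such subsystems need not exist.

\end{document}
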